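\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Mlt}{\operatorname{Mlt}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\inv}{^{-1}}
\newcommand{\sbl}[1]{\langle#1\rangle}
\newcommand{\V}{\mathcal{V}}
\newcommand{\by}[1]{\stackrel{\text{#1}}{=}}

\title[Noncommutative RIF and ARIF loops]{Primary decompositions and Moufang subloops in noncommutative RIF and ARIF loops}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{RIF loop, ARIF loop, Moufang loop, C loop, Steiner loop, primary component, Moufang element, simple loop}
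\subjclass{Primary: 20N05}

\begin{document}

\begin{abstract}
Kinyon and Vojt\v{e}chovsk\'y decomposed every torsion, commutative RIF loop into a C $2$-loop, a Moufang $3$-loop and an abelian group. We obtain the same decomposition, with a group as the last factor, for every torsion ARIF loop that is commutative modulo its center. Behind this is a theorem that needs neither torsion nor commutativity: the ARIF loops with nuclear commutators and nuclear sixth powers form exactly the variety generated by commutative Moufang loops and flexible C loops.

In a completely arbitrary RIF loop, we show that the fourth powers generate a normal Moufang subloop. It follows that every finite simple RIF loop is a Moufang loop or a Steiner loop.

We also answer a question of Kinyon and Vojt\v{e}chovsk\'y on Moufang elements, by means of an ARIF loop of order $36$.
\end{abstract}

\maketitle

\section{Introduction}

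A \emph{loop} is a set $Q$ with a multiplication and a neutral element $1$ in which all translations $L_x:y\mapsto xy$ and $R_x:y\mapsto yx$ are bijective. The translations generate the \emph{multiplication group} $\Mlt(Q)$, and the members of $\Mlt(Q)$ fixing $1$ form the \emph{inner mapping group} $\Inn(Q)$. Normal subloops are the subloops invariant under $\Inn(Q)$. The \emph{nucleus} $N(Q)$ consists of the elements that associate, in every position, with all pairs of elements. The \emph{center} $Z(Q)$ consists of the nuclear elements that commute with everything. We refer to \cite{Bruck} for background.

The loops studied here are \emph{diassociative}, meaning that each subloop $\sbl{x,y}$ is a group. In particular, they have the \emph{inverse property} $x\inv\cdot xy=y=yx\cdot x\inv$. We compute in $\sbl{x,y}$ without comment, compose mappings from right to left, and write
\[
[x,y]=x\inv y\inv xy,\qquad T_x(y)=xyx\inv .
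\]
A $p$-\emph{loop} is a loop in which the order of each element is a power of $p$.

\emph{Moufang loops} and \emph{C loops} are defined, respectively, by
\[
xy\cdot zx=(x\cdot yz)x\qquad\text{and}\qquad x(y\cdot yz)=(xy\cdot y)z,
\]
and \emph{Steiner loops} are the inverse property loops satisfying $x^2=1$. Kinyon, Kunen and Phillips \cite{KKP} introduced two wider varieties. A \emph{RIF loop} is an inverse property loop whose inner mappings preserve inverses. An \emph{ARIF loop} is a loop satisfying the \emph{flexible} law $x\cdot yx=xy\cdot x$ together with
\[
(\mathrm{ARIF1})\quad x(yxy\cdot z)=xyx\cdot yz,\qquad\quad
(\mathrm{ARIF2})\quad (z\cdot yxy)x=zy\cdot xyx .
\]
They showed that Moufang loops and Steiner loops are RIF, that RIF loops and flexible C loops are ARIF, and that ARIF loops are diassociative. They also showed that an ARIF loop in which every element is a square is Moufang.

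The commutative case was worked out by Kinyon and Vojt\v{e}chovsk\'y \cite{KV}. There RIF and ARIF coincide, squares are Moufang elements, and sixth powers are central. Their main theorem \cite[Theorem 4.8]{KV} writes a torsion, commutative RIF loop as a direct product of a C $2$-loop, a Moufang $3$-loop, and an abelian group with no elements of order $2$ or $3$.

The closest later work known to us is that of Greer \cite{Greer}, who calls RIF loops semiautomorphic inverse property loops. He proved that the elements of a RIF loop that commute with everything form a subloop, that their squares are Moufang elements, and that their sixth powers are central. Decomposition theorems are also known in some other varieties, such as commutative automorphic loops \cite{JKV} and loops in which squaring is an endomorphism into the center \cite{KP}. Our aim is to get beyond commuting elements, and we do so in two ways.

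The first is to determine how far the theory of \cite{KV} survives intact. In \S\ref{sec:elements} we show that squares are Moufang elements in every ARIF loop with nuclear commutators. In \S\ref{sec:nuclear} we show that if sixth powers are nuclear too, then the loop is the product of a normal Moufang subloop and a normal C subloop. Moreover, these conditions define precisely the join of the varieties of commutative Moufang loops and flexible C loops (Theorem \ref{thm:join}). This extends, and uses, the description by Grishkov, Plaumann and Sabinina \cite{GPS} of the join of commutative Moufang loops and groups. No torsion is assumed up to this point. In \S\ref{sec:decomp} we prove that the condition on sixth powers is automatic when commutators are central. We then obtain the direct decomposition (Theorem \ref{thm:decomp}), of which \cite[Theorem 4.8]{KV} is the commutative case.

The second is to assume nothing at all about commutators. There are RIF loops in which, for every $n>0$, some $n$th power fails to be a Moufang element. Nevertheless, we prove in \S\ref{sec:rif} that every RIF loop has a normal Moufang subloop with quotient of exponent dividing $4$ (Theorem \ref{thm:fourth}). In particular, all primary components for odd primes lie in one normal Moufang subloop. As an application, a finite simple RIF loop is a group, a Paige loop or a Steiner loop (Corollary \ref{cor:simple}).

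Along the way, in \S\ref{sec:elements}, we solve \cite[Problem 3.12]{KV}. Results of \cite{KKP} and \cite{KV} are numbered as in the arXiv versions.

\section{Moufang elements}
\label{sec:elements}

Let $Q$ be an ARIF loop. Following \cite{KV}, we denote by $M_i=M_i(Q)$ the set of those $c\in Q$ that satisfy $(M_i)$ for all $x,y\in Q$:
\[
\begin{array}{rl}
(M_0)& c\cdot xy\cdot c=cx\cdot yc,\qquad c(x\cdot cy)=cxc\cdot y,\qquad (yc\cdot x)c=y\cdot cxc,\\
(M_1)& x(c\cdot xy)=xcx\cdot y,\\
(M_2)& xyx\cdot c=x(y\cdot xc),\\
(M_3)& c\cdot xyx=(cx\cdot y)x.
\end{array}
\]
The members of $M_0$ are the \emph{Moufang elements}; they include all nuclear elements. We call $c$ a \emph{C element} if $x(c\cdot cy)=(xc\cdot c)y$ for all $x,y$. The next proposition collects the known facts that we need.

\begin{proposition}
\label{prp:known}
Let $Q$ be an ARIF loop.
\begin{enumerate}
\item[(i)] The three conditions in $(M_0)$ are equivalent, and $M_0$ is a subloop.
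\item[(ii)] $M_2=M_3\subseteq M_0=M_1$.
\item[(iii)] If $c\in M_0$, then $c^{-3}\cdot T_c(xy)=(c^{-3}\cdot T_c(x))\cdot T_c(y)$ for all $x,y$. Hence $T_c$ is an automorphism if and only if $c^3\in N(Q)$.
\item[(iv)] $c$ is a C element if and only if $c^2\in N(Q)$.
\end{enumerate}
\end{proposition}

For (i) and (ii), see \cite[Lemmas 3.5, 3.6 and Theorem 3.11]{KV}. Part (iii) is \cite[Lemma VII.2.2]{Bruck}, together with the equality of the left, middle and right nuclei of an inverse property loop. Part (iv) is due to Chein \cite{Chein}.

For $n\in N(Q)$ we have $L_{xn}=L_xL_n$ and $L_{nx}=L_nL_x$, and we use this freely. The proof of the next theorem is modeled on the commutative calculation in \cite[Theorem 4.2]{KV}. It is rearranged so that the commutators which appear cancel.

\begin{theorem}
\label{thm:squares}
Let $Q$ be an ARIF loop in which all commutators are nuclear. Then every square lies in $M_0\cap M_1\cap M_2\cap M_3$.
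\end{theorem}

\begin{proof}
For $z,w\in Q$, put $n=[w,z]$ and $n'=w\inv nw=[w,w\inv zw]$. Both are nuclear, and $zwz=z^2wn$, $wzw=zw^2n'$, $nw=wn'$. Thus
\[
L_zL_{zw^2}L_{n'}=L_zL_{wzw}\by{ARIF1}L_{zwz}L_w=L_{z^2w}L_{nw}=L_{z^2w}L_wL_{n'} .
\]
Canceling $L_{n'}$, we obtain
\begin{equation}
\label{eq:one}
z^2w\cdot wt=z(zw^2\cdot t)\qquad\text{for all }z,w,t\in Q .
\end{equation}
Next, (ARIF2) can be written as $R_yR_{yxy}\inv=R_{xyx}\inv R_x$. With $y=b$ and $x=(bab)\inv$, this becomes
\begin{equation}
\label{eq:two}
za\cdot b=z(bab)\inv\cdot babab\qquad\text{for all }z,a,b\in Q .
\end{equation}

Now fix $x,y,z\in Q$, and put $w=xyx$, $a=w^2$, $b=w\inv x\inv$. In the group $\sbl{x,y}$ we have $(bab)\inv=x^2[x,w]$ and $[x,w]\,babab=x^{-2}ab=x\inv y$. As $[x,w]$ is nuclear, \eqref{eq:two} gives $zw^2\cdot b=zx^2\cdot x\inv y$. Therefore
\[
z^2w\cdot x\inv=z^2w\cdot wb\by{\eqref{eq:one}}z(zw^2\cdot b)=z(zx^2\cdot x\inv y)\by{\eqref{eq:one}}z^2x\cdot y .
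\]
Multiplying on the right by $x$ yields $z^2\cdot xyx=(z^2x\cdot y)x$. So $z^2\in M_3$, and Proposition \ref{prp:known}(ii) finishes the proof.
\end{proof}

Problem 3.12 of \cite{KV} asks whether the inclusion in Proposition \ref{prp:known}(ii) can be proper. It is shown there that this cannot happen in a RIF loop or in a flexible C loop.

\begin{theorem}
\label{thm:36}
There is an ARIF loop of order $36$ in which $M_2\ne M_1$.
\end{theorem}

\begin{proof}
Let $V$ be the Klein four-group with neutral element $e$, and fix a bijection $a\mapsto\rho_a$ from $V\setminus\{e\}$ to $\mathbb F_3$. Define a multiplication on $Q=V\times\mathbb F_3^2$ as follows, where $a,b$ are distinct elements of $V\setminus\{e\}$:
\begin{align*}
(e,u,m)(e,v,n)&=(e,\ u+v,\ m+n),\\
(a,u,m)(e,v,n)&=(a,\ u+v,\ m+n+\rho_av),\\
(e,u,m)(a,v,n)&=(a,\ v-u,\ m+n+\rho_au),\\
(a,u,m)(a,v,n)&=(e,\ v-u,\ m+n+\rho_a(u-v)),\\
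(a,u,m)(b,v,n)&=(ab,\ -u-v,\ m+n).
\end{align*}
We say that an element lies \emph{over} its first coordinate. The elements $(e,0,m)$ are central. For $a\ne e$, the set $H_a=\{e,a\}\times\mathbb F_3^2$ is a group. Indeed, if $r,\tau\in S_3$ have orders $3$ and $2$, then
\[
(e,u,m)\mapsto(r^u,m+\rho_au),\qquad (a,u,m)\mapsto(\tau r^u,m)
\]
is an isomorphism onto $S_3\times\mathbb F_3$. The element $(a,u,m)$ has inverse $(a,u,-m)$ and central square $(e,0,2m)$.

Two elements that lie in no common $H_a$ have the form $p=(a,u,m)$, $q=(b,v,n)$ with $a,b\ne e$ distinct. For these, the last rule gives
\[
pq=qp,\qquad p\inv\cdot pq=q=qp\cdot p\inv,\qquad p\cdot qp=pq\cdot p=(b,v,2m+n).
\]
Hence $Q$ is a flexible inverse property loop. We verify (ARIF1) in the form $L_pL_{qpq}=L_{pqp}L_q$; then (ARIF2) follows by taking inverses.

Suppose that $p,q$ lie over different elements of $V$. Then $\zeta=(pq)^2$ is central, $pqp=\zeta q\inv$ and $qpq=\zeta p\inv$, either by computing in some $H_a$ or by the last display. So both sides equal $L_\zeta$.

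Suppose that $p,q$ lie over the same $a\in V$. Regard each fiber as the vector space $\mathbb F_3^2$. All five rules are linear in $(u,m,v,n)$. Hence, for $z$ over a given $d\in V$, the vector
\[
p\cdot qz-z=p\cdot qz-p\cdot p\inv z
\]
is a linear function of $q-p\inv$, and this function depends only on $a$ and $d$. It is injective, since $Q$ is a loop. Taking $z=1$, we see that $a$ and $pq$ determine $q-p\inv$, and hence determine $L_pL_q$. Now $p$, $qpq$, $pqp$, $q$ all lie over $a$, and $p\cdot qpq=pqp\cdot q$ because $p,q$ lie in a subgroup. This proves (ARIF1).

Let $c=(e,1,0)$. The equation $cp\cdot qc=c\cdot pq\cdot c$ is clear for $p,q\in H_a$. For $p=(a,u,m)$ and $q=(b,v,n)$ as above, its two sides are
\[
(ab,-u-v,m+n+\rho_a+\rho_b)\quad\text{and}\quad(ab,-u-v,m+n+2\rho_{ab}).
\]
They agree because $\rho_a+\rho_b+\rho_{ab}=0$. So $c\in M_0=M_1$. But for $p=(a,0,0)$ and $q=(b,0,0)$ we get $pqp\cdot c=(b,1,\rho_b)$ and $p(q\cdot pc)=(b,1,\rho_a)$. So $c\notin M_2$.
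\end{proof}

\section{ARIF loops with nuclear commutators}
\label{sec:nuclear}

Let $\V$ be the variety of ARIF loops in which all commutators and all sixth powers are nuclear. It contains the commutative RIF loops \cite[Corollary 4.4]{KV}, and in particular the commutative Moufang loops. It also contains every flexible C loop, since there squares are nuclear and $[x,y]=x^{-2}(xy\inv)^2y^2$.

For $Q\in\V$, we write
\[
N=N(Q),\qquad A=\{x\in Q\mid x^3\in N\},\qquad C=\{x\in Q\mid x^2\in N\}.
\]
For commutative $Q$, the following reduces to \cite[Theorems 4.5 and 4.7]{KV}.

\begin{theorem}
\label{thm:structure}
Let $Q\in\V$. Then:
\begin{enumerate}
\item[(i)] $N$, $A$ and $C$ are normal subloops, $Q=AC$, and $A\cap C=N$.
\item[(ii)] $A$ contains all squares and consists of Moufang elements.
\item[(iii)] $C$ contains all cubes and is the set of C elements.
\item[(iv)] $Q/A$ is a Steiner loop, $Q/C$ is a commutative Moufang loop of exponent dividing $3$, and $Q/N\cong Q/A\times Q/C$.
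\end{enumerate}
\end{theorem}

\begin{proof}
The group $\Inn(Q)$ is generated by the mappings $L_{xy}\inv L_xL_y$, $R_{yx}\inv R_xR_y$ and $T_x$. Those of the first two kinds fix $N$ pointwise, and $T_x(n)=[x\inv,n\inv]n\in N$ for $n\in N$. So $N$ is normal. As $Q/N$ is commutative and diassociative, $x\mapsto x^3N$ and $x\mapsto x^2N$ are homomorphisms. Their kernels are $A$ and $C$.

Since sixth powers are nuclear, $A$ contains the squares and $C$ contains the cubes. The equation $x=x^{-2}x^3$ now gives $Q=AC$ and $A\cap C=N$. It also gives $A\subseteq M_0$, because the subloop $M_0$ contains $N$ and, by Theorem \ref{thm:squares}, all squares. Proposition \ref{prp:known}(iv) completes (iii). Part (iv) follows, since $Q/N=A/N\times C/N$.
\end{proof}

Although $A$ and $C$ need not commute, they do associate.

\begin{lemma}
\label{lem:mix}
Let $Q\in\V$, $s\in A$, $y\in C$ and $z\in Q$. Then
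\[
sy\cdot z=s\cdot yz,\qquad ys\cdot z=y\cdot sz,\qquad z\cdot ys=zy\cdot s,\qquad z\cdot sy=zs\cdot y .
\]
\end{lemma}

\begin{proof}
Write $s'=T_y(s)=sn$, where $n=[s,y\inv]\in N$. Since $s\in M_1$ and $y^2\in N$, we have $L_yL_sL_y=L_{ysy}=L_{s'y^2}=L_{s'}L_y^2$. That is,
\begin{equation}
\label{eq:swap}
L_yL_s=L_{s'}L_y .
\end{equation}
Put $t=s^2n$, so that $ty=sys$. Then
\[
L_{ty}\stackrel{s\in M_0}{=}L_sL_yL_s\by{\eqref{eq:swap}}L_sL_sL_nL_y=L_tL_y .
\]
As $s^3\in N$, there is $m\in N$ with $s\inv=mt$. Composing with $L_m$ gives $L_{s\inv y}=L_{s\inv}L_y$. Since $s\in A$ is arbitrary, the first identity holds. Then $L_{ys}=L_{s'y}=L_{s'}L_y=L_yL_s$, which is the second. The last two follow by taking inverses.
\end{proof}

\begin{lemma}
\label{lem:action}
Let $Q\in\V$. Then $y\mapsto T_y|_A$ is a homomorphism $C\to\Aut(A)$, and
\begin{equation}
\label{eq:product}
sy\cdot tv=(s\,T_y(t))\cdot yv\qquad\text{for all } s,t\in A,\ y,v\in C.
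\end{equation}
\end{lemma}

\begin{proof}
Every change of parentheses below is an instance of Lemma \ref{lem:mix}. With $s'=T_y(s)$ and $t'=T_y(t)$, we have
\[
sy\cdot tv=s(y\cdot tv)=s(yt\cdot v)=s(t'y\cdot v)=s(t'\cdot yv)=st'\cdot yv,
\]
which is \eqref{eq:product}. Next,
\[
T_y(st)\,y=y\cdot st=ys\cdot t=s'y\cdot t\by{\eqref{eq:product}}s't'\cdot y,
\]
so $T_y|_A$ is an automorphism. Finally,
\[
T_{yv}(s)\cdot yv=yv\cdot s=y\cdot vs=y\cdot T_v(s)v\by{\eqref{eq:product}}T_yT_v(s)\cdot yv .\qedhere
\]
\end{proof}

A loop is \emph{automorphic} if its inner mappings are automorphisms. In a Moufang loop, the standard generators of the inner mapping group are pseudoautomorphisms whose companions are cubes or commutators \cite[Lemma VII.2.2]{Bruck}. A Moufang loop with nuclear cubes and nuclear commutators is therefore automorphic. Grishkov, Plaumann and Sabinina \cite{GPS} proved:

\begin{proposition}
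\label{prp:gps}
The variety of automorphic Moufang loops is the join of the variety of groups and the variety of commutative Moufang loops.
\end{proposition}

\begin{theorem}
\label{thm:join}
The following conditions on a loop $Q$ are equivalent.
\begin{enumerate}
\item[(i)] $Q$ is an ARIF loop with nuclear commutators in which every $T_{x^2}$ is an automorphism.
\item[(ii)] $Q\in\V$.
\item[(iii)] $Q$ is a homomorphic image of a subloop of the direct product of a commutative Moufang loop and a flexible C loop.
\end{enumerate}
Thus $\V$ is the join of the varieties of commutative Moufang loops and flexible C loops.
\end{theorem}

\begin{proof}
Conditions (i) and (ii) are equivalent by Theorem \ref{thm:squares} and Proposition \ref{prp:known}(iii). Condition (iii) says exactly that $Q$ lies in the join, and we have seen that $\V$ contains both varieties. It remains to show that each $Q\in\V$ lies in the join.

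Let $P$ be the loop on the set $A\times C$ with multiplication
\[
(s,y)(t,v)=(s\,T_y(t),\,yv).
\]
By \eqref{eq:product}, the mapping $(s,y)\mapsto(sy,y)$ embeds $P$ in $Q\times C$, and its first coordinate maps $P$ onto $Q$. Hence $P\in\V$, and it suffices to show that $P$ lies in the join.

Let $G=\{T_y|_A\mid y\in C\}$, a subgroup of $\Aut(A)$ by Lemma \ref{lem:action}. Let $H$ be the loop on $A\times G$ with multiplication $(s,\varphi)(t,\psi)=(s\,\varphi(t),\varphi\psi)$. It is a homomorphic image of $P$, so $H\in\V$. Moreover, $(s,y)\mapsto((s,T_y|_A),y)$ embeds $P$ in $H\times C$.

Each $\varphi\in G$ fixes every coset of $N$ in $A$. So $(s,\varphi)\mapsto sN$ is a homomorphism $H\to A/N$ with kernel $N\times G$. A triple $(s,\varphi)$, $(t,\psi)$, $(u,\chi)$ associates in $H$ if and only if $s$, $\varphi(t)$, $\varphi\psi(u)$ associates in $A$. Hence $N\times G\subseteq N(H)$. As $A/N$ is commutative of exponent dividing $3$, all commutators and cubes of $H$ are nuclear.

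Theorem \ref{thm:structure}(ii), applied to $H$, now shows that $H$ is Moufang. So $H$ is an automorphic Moufang loop. Since groups are flexible C loops, $H$ lies in the join by Proposition \ref{prp:gps}. The flexible C loop $C$ lies there too, and therefore so does $P$.
\end{proof}

In the commutative case, the statement that replaces the direct decomposition in the absence of torsion is particularly simple.

\begin{corollary}
Let $Q$ be any commutative RIF loop. Then $Q$ embeds in, and is a homomorphic image of, the direct product of the commutative Moufang loop $A$ and the commutative C loop $C$. Hence the variety of commutative RIF loops is the join of the varieties of commutative Moufang loops and commutative C loops.
\end{corollary}

\begin{proof}
The mapping $x\mapsto(x^2,x^3)$ is an injective homomorphism $Q\to A\times C$. By \eqref{eq:product}, $(s,y)\mapsto sy$ is a surjective homomorphism $A\times C\to Q$.
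\end{proof}

\section{The primary decomposition}
\label{sec:decomp}

We first show that when commutators are central, no assumption on sixth powers is needed.

\begin{theorem}
\label{thm:central}
If $Q$ is an ARIF loop and $Q/Z(Q)$ is commutative, then $Q\in\V$.
\end{theorem}

\begin{proof}
We have $xy=yx[x,y]$ with $[x,y]$ central, and $[x,y]$ depends only on the cosets of $x$ and $y$ modulo $Z(Q)$. Each group $\sbl{x,y}$ has class at most $2$. Hence $[x^2,y]=[x,y]^2=[x,y^2]$, and $(xy)^2\equiv x^2y^2$ modulo $Z(Q)$.

Let $s$ be a square. By Theorem \ref{thm:squares}, $s$ lies in every $M_i$. As in the proof of \cite[Lemma 3.9]{KV},
\[
s(x\cdot ys\cdot x)s\stackrel{s\in M_0}{=}sx\cdot(ys\cdot x)s\stackrel{s\in M_0}{=}sx\cdot(y\cdot sxs)\stackrel{s\in M_2}{=}(sx\cdot y\cdot sx)s .
\]
This calculation and its mirror image give
\[
sx\cdot y\cdot sx=s(x\cdot ys\cdot x),\qquad xs\cdot y\cdot xs=(x\cdot sy\cdot x)s .
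\]
The first left hand side equals the second multiplied by $[s,x]^2$. Putting $w=ys$, so that $sy=w[s,w]$, we get $s\cdot xwx=(xwx\cdot s)[s,w][s,x]^2$. Since $xwx\equiv x^2w$ modulo $Z(Q)$, this says that
\begin{equation}
\label{eq:comm1}
[s,tw]=[s,t][s,w]\qquad\text{for all squares $s,t$ and all $w\in Q$.}
\end{equation}

Again let $s,t$ be squares. By $(M_0)$,
\[
st\cdot ws=s\cdot tw\cdot s=(s\cdot wt\cdot s)[t,w]=(sw\cdot ts)[t,w].
\]
The left end equals $(sw\cdot st)[st,sw][w,s]$, and the right end equals $(sw\cdot st)[t,s][t,w]$. Thus $[st,sw]=[t,s][s,w][t,w]$. On the other hand, $st$ is a square modulo $Z(Q)$, so \eqref{eq:comm1} gives $[st,sw]=[st,s][st,w]=[t,s][st,w]$. Comparing, we find
\begin{equation}
\label{eq:comm2}
[st,w]=[s,w][t,w].
\end{equation}
For all $x,y,z\in Q$, we now have
\[
[yz,x^2]=[(yz)^2,x]=[y^2z^2,x]\by{\eqref{eq:comm2}}[y^2,x][z^2,x]=[y,x^2][z,x^2].
\]
Therefore $T_{x^2}:y\mapsto y[y,x^2]\inv$ is an automorphism, and $x^6\in N(Q)$ by Proposition \ref{prp:known}(iii).
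\end{proof}

We can now prove the decomposition theorem.

\begin{theorem}
\label{thm:decomp}
Let $Q$ be a torsion ARIF loop such that $Q/Z(Q)$ is commutative. More generally, let $Q$ be a torsion loop in $\V$ in which any two elements generate a nilpotent group. Then
\[
Q\cong Q_2\times Q_3\times Q_0,
\]
where $Q_2$ is a flexible C $2$-loop, $Q_3$ is a Moufang $3$-loop, and $Q_0$ is a group whose elements have orders prime to $6$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:central}, the first hypothesis implies the second. Let $Q_2$, $Q_3$, $Q_0$ be the sets of elements whose order is, respectively, a power of $2$, a power of $3$, or prime to $6$. Each $x\in Q$ factors uniquely as $x=x_2x_3x_0$ with $x_i\in\sbl{x}\cap Q_i$.

A torsion nilpotent group is the direct product of its primary components. Applying this to $\sbl{x,y}$ gives $(xy)_i=x_iy_i$. Thus $x\mapsto x_i$ is an endomorphism of $Q$ with image $Q_i$, and $x\mapsto(x_2,x_3,x_0)$ is an injective homomorphism $Q\to Q_2\times Q_3\times Q_0$. It is surjective, since $(a,b,c)$ is the image of $ab\cdot c$.

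The elements of $Q_2$ are cubes and those of $Q_3$ are squares. By Theorem \ref{thm:structure}, $Q_2$ is a C loop and $Q_3$ is Moufang. The elements of $Q_0$ are sixth powers, so $Q_0$ is a subgroup of the nucleus.
\end{proof}

Conversely, every such product is ARIF. So among torsion diassociative loops with central commutators, the decomposition characterizes the ARIF loops. The group $S_3$ shows that nilpotency cannot be omitted from the second hypothesis.

\section{Arbitrary RIF loops}
\label{sec:rif}

We now drop all assumptions on commutators. For a RIF loop $Q$ and $n>0$, let $Q^n$ be the subloop generated by all $n$th powers. Our tool is the family of reflections
\[
\sigma_x:Q\to Q,\qquad \sigma_x(y)=xy\inv x,
\]
which define the \emph{core} in Bruck's theory of Moufang loops \cite{Bruck}. Note that $\sigma_x^2$ is the identity and $\sigma_1$ is the inversion. The first lemma is a reformulation of known characterizations of RIF loops; see \cite[Lemma 2.2]{KKP} and \cite{Greer}.

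\begin{lemma}
\label{lem:core}
Let $Q$ be a RIF loop. Then $g\sigma_xg\inv=\sigma_{g(x)}$ for all $g\in\Mlt(Q)$ and $x\in Q$. In particular, inner mappings preserve powers.
\end{lemma}

\begin{proof}
We have $\sigma_x=L_x\sigma_1L_x\inv$, and the inner mapping $L_{g(x)}\inv gL_x$ commutes with $\sigma_1$. The last claim follows by induction from $x^{k+1}=\sigma_{x^k}(x^{k-1})$.
\end{proof}

\begin{lemma}
\label{lem:invariant}
Let $Q$ be a RIF loop and $n>0$.
\begin{enumerate}
\item[(i)] $Q^n$ is a normal subloop of $Q$.
\item[(ii)] Let $X$ be an $\Inn(Q)$-invariant subset of $Q$ such that $1\in X$ and $z^nX\subseteq X$ for all $z\in Q$. Then $Q^n\subseteq X$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i): Let $U$ be the set of all $u$ such that $\theta(u)\in Q^n$ for every $\theta\in\Inn(Q)$. It is contained in $Q^n$, contains all $n$th powers, and is closed under inverses. Given $u,v\in U$ and $\theta\in\Inn(Q)$, the mapping $\theta'=L_{\theta(u)}\inv\theta L_u$ is inner, and $\theta(uv)=\theta(u)\theta'(v)\in Q^n$. So $U$ is a subloop, and $U=Q^n$.

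For (ii): The set $S=\{u\in Q\mid uX=X\}$ contains all $n$th powers and is closed under inverses. Since $L_{uv}\inv L_uL_v$ is inner, $uv\cdot X=u\cdot vX$, so $S$ is closed under products. Thus $Q^n\subseteq S$. Finally, $S\subseteq X$ because $1\in X$.
\end{proof}

We measure the failure of the Moufang law by the permutations
\[
\alpha_{x,y}=R_x\inv L_{xy}R_xL_y\inv L_x\inv\in\Mlt(Q).
\]
Since $\alpha_{x,y}(x\cdot yz)=(xy\cdot zx)x\inv$, we have
\begin{equation}
\label{eq:alpha}
xy\cdot zx=(x\cdot yz)x\quad\Longleftrightarrow\quad\alpha_{x,y}\text{ fixes }x\cdot yz .
\end{equation}

\begin{lemma}
\label{lem:alpha}
In an ARIF loop, each $\alpha_{x,y}$ fixes every square.
\end{lemma}

\begin{proof}
By \cite[Lemma 2.9]{KKP}, ARIF loops satisfy $L_xL_{x\inv m^2}L_x=L_{m^2x}$. Given $x,y,m$, choose $z$ with $x\cdot yz=m^2$, so that $L_xL_{yz}L_x=L_{m^2x}$. Applying both sides to $(zx)\inv=x\inv z\inv$ gives $xy=m^2x\cdot(zx)\inv$. Hence $xy\cdot zx=m^2x$, and \eqref{eq:alpha} applies.
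\end{proof}

\begin{theorem}
\label{thm:fourth}
Let $Q$ be a RIF loop. Then $xy\cdot zx=(x\cdot yz)x$ for all $x,y,z\in Q$ such that $x\cdot yz\in Q^4$. In particular, $Q^4$ is a normal Moufang subloop of $Q$. It contains all elements of odd order, and $Q/Q^4$ has exponent dividing $4$.
\end{theorem}

\begin{proof}
Let $K$ be the group of those inner mappings that fix every square, and let $X$ be the set of common fixed points of $K$. Inner mappings permute the squares, so $K$ is normal in $\Inn(Q)$, and $X$ is $\Inn(Q)$-invariant. The set $X$ contains all squares, including $1$. By Lemma \ref{lem:core}, $\sigma_u(v)\in X$ whenever $u,v\in X$. The identity
\begin{equation}
\label{eq:square}
u^2v=\sigma_u\sigma_1T_u(v),
\end{equation}
which holds in the group $\sbl{u,v}$, therefore shows that $u^2X\subseteq X$ for all $u\in X$. Taking $u=z^2$, we get $z^4X\subseteq X$ for all $z\in Q$. By Lemma \ref{lem:invariant}(ii), $Q^4\subseteq X$.

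By Lemma \ref{lem:alpha}, each $\alpha_{x,y}$ lies in $K$, and so fixes $Q^4$ pointwise. The first claim now follows from \eqref{eq:alpha}. Normality is Lemma \ref{lem:invariant}(i), and an element of odd order is a fourth power.
\end{proof}

In particular, a RIF loop generated by elements of odd order is Moufang.

\begin{remark}
\label{rem:double}
The subloop $Q^4$ need not consist of Moufang elements of $Q$. For a group $G$, define a multiplication on $Q=G\cup Gu$ by
\[
g\cdot h=gh,\qquad g\cdot hu=(gh)u,\qquad gu\cdot h=(h\inv g)u,\qquad gu\cdot hu=gh\inv .
\]
This is a case of the doubling construction of de Barros and Juriaans, studied in \cite{KPV} and \cite{Greer}. It is a flexible inverse property loop. Each $\sigma_x$ acts as a reflection of $G$ on the half ($G$ or $Gu$) containing $x$, and trivially on the other half. Each translation permutes the halves by maps of the form $h\mapsto ah^{\pm1}b$. So $f\sigma_xf\inv=\sigma_{f(x)}$ for all $f\in\Mlt(Q)$, and $Q$ is RIF.

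For $g,h\in G$ we have $gh\cdot ug=(ghg\inv)u$ and $g\cdot hu\cdot g=hu$. So $g$ can be a Moufang element only if it is central in $G$. If $G$ is free of rank $2$, there is thus no $n>0$ for which all $n$th powers are Moufang elements. If $G=S_3$, then $Q$ has exponent $6$ and contains a square that is not a Moufang element. Hence the hypothesis on commutators cannot be omitted from Theorem \ref{thm:squares} or Theorem \ref{thm:structure}.
\end{remark}

For finite loops we can also describe $Q/Q^4$. We use the Baer--Suzuki theorem \cite[(39.6)]{Asch}: if any two conjugates of an element of a finite group generate a $2$-group, then that element lies in the largest normal $2$-subgroup.

\begin{lemma}
\label{lem:exp4}
Let $Q$ be a finite RIF loop satisfying $x^4=1$. Then $|Q^2|$ is a power of $2$. If $Q^2=Q$, then $Q$ is trivial.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the group generated by all reflections. The set of reflections is invariant under conjugation by $\Mlt(Q)$ and by $\sigma_1$, hence by $\Gamma$. For $z=y\inv x$ we have $\sigma_x\sigma_y=L_y\sigma_z\sigma_1L_y\inv$, and $\sigma_z\sigma_1:w\mapsto zwz$ has order dividing $4$. So any two reflections generate a $2$-group. By the Baer--Suzuki theorem, $\Gamma$ is a $2$-group.

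Let $Y$ be the orbit of $1$ under $\Gamma$. It is $\Inn(Q)$-invariant, since $\Inn(Q)$ normalizes $\Gamma$. By \eqref{eq:square}, $u^2Y\subseteq Y$ for all $u\in Q$, and so $Q^2\subseteq Y$ by Lemma \ref{lem:invariant}(ii). The reverse inclusion follows from $\sigma_x(y)=(xy\inv)^2y$. Thus $|Q^2|=|Y|$ is a power of $2$.

If $Q^2=Q$, then $\Gamma$ is transitive, so all reflections are conjugate in $\Gamma$. A finite $2$-group generated by one conjugacy class has cyclic abelianization, and so is cyclic. Hence $\sigma_x=\sigma_1$ and $x^2=\sigma_x(1)=1$ for all $x$. Therefore $Q=Q^2=1$.
\end{proof}

\begin{theorem}
\label{thm:finite}
Let $Q$ be a finite RIF loop. In the series of normal subloops $1\le Q^4\le Q^2\le Q$, the loop $Q^4$ is Moufang, the order of $Q^2/Q^4$ is a power of $2$, and $Q/Q^2$ is a Steiner loop. If $Q$ is generated by its squares, then $Q$ is Moufang.
\end{theorem}

\begin{proof}
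Apply Theorem \ref{thm:fourth} to $Q$ and Lemma \ref{lem:exp4} to $Q/Q^4$, noting that $(Q/Q^4)^2=Q^2/Q^4$.
\end{proof}

\begin{corollary}
\label{cor:simple}
Every finite simple RIF loop is a Moufang loop or a Steiner loop. It is therefore a simple group, a Paige loop, or a simple Steiner loop.
\end{corollary}

\begin{proof}
Either $Q^2=1$ or $Q^2=Q$, and Theorem \ref{thm:finite} applies. By Liebeck's theorem \cite{Liebeck}, the nonassociative finite simple Moufang loops are the Paige loops.
\end{proof}

When commutators are nuclear, $Q^2$ is already Moufang, by Theorem \ref{thm:squares}. The same is true of the loops in Remark \ref{rem:double}, where $Q^2\subseteq G$. We have not been able to decide whether the exponent $4$ in Theorem \ref{thm:fourth} can always be lowered to $2$.

\begin{problem}
Is $Q^2$ Moufang for every RIF loop $Q$? Is every finite simple ARIF loop a Moufang loop or a Steiner loop?
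\end{problem}

\end{document}
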